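\documentclass[letter]{jpsj3}

\usepackage{amsmath,amssymb,bm}

\title{
Finite-Band Sum Rules of Optimal Accuracy\\
for Nonlinear Response Functions of Nonequilibrium Steady States
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{
We derive sum rules for response functions of nonequilibrium steady states, for every order of the response and every frequency moment. Each is a single integral over a finite band $|\omega|\le\Omega$ with an explicit weight. Together they determine every time-ordered equal-time commutator separately. For systems that relax, they also cover difference-frequency mixing and rectification. For locally interacting lattice systems with microscopic rate $J$, the error per site is at most a constant times $\exp(-0.8\sqrt{\Omega/J})$, for any system size and any steady state. An ordinary truncated sum rule has an error of order $1/\Omega$. We prove that the square root cannot be improved without increasing the sensitivity to noise.
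}

\kword{nonequilibrium steady state, nonlinear response, sum rule, finite bandwidth, Lieb-Robinson bound}

\begin{document}

\maketitle

Sum rules tie a measured spectrum to an equal-time average, and they are among the few exact statements that survive far from equilibrium. Consider a nonequilibrium steady state (NESS) sustained by a driving force $F$ of any strength. Shimizu \cite{S2010}, extending work with Yuge \cite{SY2010}, gave the two lowest sum rules and the leading asymptotic behavior of its $n$-th order response function $\Xi^{(n)F}$. The sum rules integrate over all $n$ frequencies, and their values are symmetrized multiple commutators.

Several related results are available. Watanabe, Liu and Oshikawa obtained the $f$-sum rules of nonlinear conductivities in general states \cite{WO}. Bradlyn and Abbamonte expressed all moments of a second-order spectral density as equal-time commutators \cite{BA}, and Sinha and Bradlyn treated higher orders \cite{SB}. That density is not the measured response, however, and the harmonic-generation asymptotics used to probe it give only certain combinations of its moments. Sum rules in a single frequency are known for harmonic generation \cite{BL}. They rest on dispersion relations, which in general fail when the frequencies have mixed signs \cite{Lucarini}. For rectification there are asymptotic formulas \cite{BA} and a sum rule for insulators at low temperature \cite{B2026}.

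All these relations involve arbitrarily high frequencies, whereas experiments cover a finite band. Band-limited data have been analyzed for linear response \cite{limited}, but we know of no nonlinear sum rule with a proven finite-band error. This raises a question: which commutators can be determined from a finite band, and how accurately?

We show here that all of them can, one time ordering at a time. For local lattice systems, an accuracy $\epsilon$ requires a bandwidth of order $\ln^2(1/\epsilon)$ rather than $1/\epsilon$, and this order is optimal at the noise sensitivity of an ordinary sum rule. We also correct the formulas of ref.~\citen{S2010} for noncommuting probes.

{\em Response functions of NESS -- }
We put $\hbar=1$. Let $\mathcal{L}$ generate the Heisenberg dynamics of the total system, which comprises the target system, the source of $F$, and the environment. It may be $i[\hat H^{\rm tot},\,\cdot\,]$ or a Lindblad generator. The NESS is a state $\langle\cdot\rangle_F$ invariant under $e^{t\mathcal{L}}$.

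Weak probes add $-\sum_{j=1}^n\hat B_jf_j(t)$ to the Hamiltonian, and we observe $\hat A$. Some of the $\hat B_j$ may coincide. Put $\mathcal{B}_j=-i[\hat B_j,\,\cdot\,]$. For a permutation $P$ of $1,\dots,n$ and $\bm t\in[0,\infty)^n$, define
\begin{equation}
G_P(\bm t)=\big\langle \mathcal{B}_{P(n)}e^{t_n\mathcal{L}}\cdots\mathcal{B}_{P(1)}e^{t_1\mathcal{L}}\hat A\big\rangle_F .
\label{eq:G}
\end{equation}
By the Dyson series, the response kernel $\Phi^{(n)F}(\bm\tau)$ equals $G_P(\bm t)$ in the sector $0<\tau_{P(1)}<\dots<\tau_{P(n)}$. Here $t_k=\tau_{P(k)}-\tau_{P(k-1)}$ and $\tau_{P(0)}=0$. The kernel vanishes if any $\tau_j<0$, and
$\Xi^{(n)F}(\bm\omega)=\int d^n\tau\,\Phi^{(n)F}(\bm\tau)e^{i\bm\omega\cdot\bm\tau}$.

The equal-time commutators of interest are
\begin{equation}
M_P(\bm r)=\partial^{\bm r}G_P(\bm 0)
=\big\langle \mathcal{B}_{P(n)}\mathcal{L}^{r_n}\cdots\mathcal{B}_{P(1)}\mathcal{L}^{r_1}\hat A\big\rangle_F ,
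\label{eq:M}
\end{equation}
with integers $r_k\ge0$. We write $|\bm r|=\sum_kr_k$ and $|\bm t|=\sum_kt_k$.

{\em Response along a frequency line -- }
We sweep one frequency $\omega$ and set $\omega_j=\lambda_j\omega$, with a fixed real $\bm\lambda\neq\bm0$. With $s=-i\omega$, the measured spectrum is
\begin{equation}
X(s)\equiv\Xi^{(n)F}(\bm\lambda\omega)
=\sum_P\int_{[0,\infty)^n}\!\!d^nt\;G_P(\bm t)\,e^{-s\sum_k\Lambda^P_kt_k},
\qquad
\Lambda^P_k=\sum_{l=k}^n\lambda_{P(l)} .
\label{eq:X}
\end{equation}
We scale $\bm\lambda$ so that every nonzero $\Lambda^P_k$ has modulus at least $1$, which is automatic for integer $\lambda_j$. We call the line {\em nonresonant} if no $\Lambda_k^P$ vanishes.

Our assumption is that, for some $N\ge1$, each $G_P$ has $N$ continuous derivatives and
\begin{equation}
|\partial^{\bm r}G_P(\bm t)|\le a_NJ^{|\bm r|}(1+J|\bm t|)^b\,e^{-\gamma|\bm t|}
\qquad(|\bm r|\le N).
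\label{eq:A}
\end{equation}
Here $J>0$ is a microscopic rate, $b\ge0$ is an integer, and $\gamma\ge0$ is a relaxation rate. We will prove eq.~(\ref{eq:A}) for lattice systems. Two cases are treated:
\begin{itemize}
\item[(I)] All $\lambda_j>0$, and $\gamma\ge0$. This is sum-frequency or harmonic generation. No relaxation is needed.
\item[(II)] $\bm\lambda$ is arbitrary, and $\gamma>0$. This includes difference-frequency mixing and rectification.
\end{itemize}
If $\gamma=0$, a frequency integral is taken with $X(\eta-i\omega)$, followed by $\eta\to+0$.

We put $m=n+b$. The letter $C$ denotes constants that depend only on $n$, $b$ and the moment index $q$, unless stated otherwise.

{\em Asymptotic behaviors -- }
Let $Q_P=\{k:\Lambda^P_k\ne0\}$, which is nonempty, and define
\begin{equation}
c_q(\bm\lambda)=\sum_P\sum_{\bm r}\prod_{k\in Q_P}(\Lambda^P_k)^{-r_k-1}
\int\prod_{k\notin Q_P}dt_k\;\partial^{\bm r}G_P(\bm t)\Big|_{t_k=0\ (k\in Q_P)} .
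\label{eq:cgen}
\end{equation}
The inner sum is over $\bm r$ supported on $Q_P$ with $\sum_{k\in Q_P}(r_k+1)=q$. On a nonresonant line no integral remains. Then $c_q=0$ for $q<n$, and
\begin{equation}
c_q(\bm\lambda)=\sum_P\sum_{|\bm r|=q-n}M_P(\bm r)\prod_{k=1}^n(\Lambda^P_k)^{-r_k-1}
\qquad(q\ge n).
\label{eq:c}
\end{equation}

{\em Property 1.} {\em Let $\sigma=\gamma+{\rm Re}\,s>0$ and $s\ne0$, with ${\rm Re}\,s\ge0$ in case (I) and ${\rm Re}\,s=0$ in case (II). Then}
\begin{equation}
\Big|X(s)-\sum_{q=1}^Nc_qs^{-q}\Big|
\le C\,a_NN^{n-1}J^{-n}\Big(\frac{J}{|s|}\Big)^{N}\Big(1+\frac J\sigma\Big)^{m}.
\label{eq:asym}
\end{equation}
For harmonic generation, the series itself is known \cite{BL,BA,SB}. What we need is the explicit remainder.

To derive it, fix $P$ and integrate eq.~(\ref{eq:X}) by parts in the first remaining variable $t_k$ with $k\in Q_P$. This gives a factor $1/(\Lambda_k^Ps)$ times two terms. In one, $t_k$ is set to zero. In the other, $\partial/\partial t_k$ acts on $G_P$. Nothing comes from infinity, because $\sigma>0$.

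Repeat this on each term until all variables in $Q_P$ are removed or $N$ steps have been made. The terms in which all are removed give $\sum_{q\le N}c_qs^{-q}$. At most $\sum_{j<n}\binom Nj\le(N+1)^{n-1}$ terms are left. One in which $j$ variables were removed has $N-j$ derivatives and $n-j$ integrations. By eq.~(\ref{eq:A}) its modulus is at most
$C|s|^{-N}a_NJ^{N-j}\sigma^{-(n-j)}(1+J/\sigma)^b$.
Summing these bounds gives eq.~(\ref{eq:asym}).

Sum rules of the ordinary kind follow in case (I) with $\gamma>0$. Take $N=q+2$ and move the path of integration to the semicircle $|s|=\Omega$, ${\rm Re}\,s\ge0$. This gives
\begin{equation}
\int_{-\Omega}^{\Omega}\frac{d\omega}{\pi}\Big[s^{q-1}X(s)-\sum_{j<q}c_js^{q-1-j}\Big]
=c_q+\frac{2c_{q+1}}{\pi\Omega}+O(\Omega^{-2}).
\label{eq:ordinary}
\end{equation}
The convergence is slow, and the lower coefficients must be known in advance. We now remove both drawbacks.

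{\em Sum rules over a finite band -- }
We use the Joukowski map
\begin{equation}
s(u)=\frac\Omega2\Big(\frac1u-u\Big),\qquad s(-1/u)=s(u).
\end{equation}
It sends the unit disk onto the exterior of the segment $[-i\Omega,i\Omega]$, with $u=0$ going to infinity. The right half disk goes to ${\rm Re}\,s>0$.

For $N\ge\max(q,2)$, let
\begin{equation}
h(u)=(1+u^2)^{2m}g(u)^N,\qquad g(u)=\frac{1-u^2}{1-\nu u^2},\qquad\nu=1-\frac1N .
\label{eq:h}
\end{equation}
Let $p(u)$ be the part of the Laurent series of $s(u)^{q-1}/h(u)$ at $u=0$ that contains only nonpositive powers of $u$. Put $R=hp$. Our weight is
\begin{equation}
W_q(\omega)=R(u)-R(-1/u),\qquad u=e^{i\theta},\quad\omega=\Omega\sin\theta,\quad|\theta|\le\frac\pi2 .
\label{eq:W}
\end{equation}
For example, $W_1=2i\,{\rm Im}\,h(e^{i\theta})$. The weight depends only on $q$, $m$, $N$ and $\Omega$.

{\em Property 2.} {\em The weight obeys $|W_q|\le K\Omega^{q-1}$, where $K$ depends only on $q$ and $m$. For $\Omega\ge N^2J$,}
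\begin{equation}
\Big|\int_{-\Omega}^{\Omega}\frac{d\omega}{2\pi}\,W_q(\omega)\,\Xi^{(n)F}(\bm\lambda\omega)-c_q(\bm\lambda)\Big|
\le C\,\Theta\,a_NN^{n-1}J^{-n}\,\Omega^q\Big(\frac{2NJ}{\Omega}\Big)^N ,
\label{eq:main}
\end{equation}
{\em where $\Theta=1$ in case (I) and $\Theta=(1+J/\gamma)^m$ in case (II). Suppose further that eq.~(\ref{eq:A}) holds for all $N\ge0$ with $a_N=aN!$. Then for $\Omega\ge2e(q+1)^2J$ and $N=\lfloor\sqrt{\Omega/(2eJ)}\rfloor$,}
\begin{equation}
\Big|\int_{-\Omega}^{\Omega}\frac{d\omega}{2\pi}\,W_q(\omega)\,\Xi^{(n)F}(\bm\lambda\omega)-c_q(\bm\lambda)\Big|
\le C\,\Theta\,a\,J^{q-n}\,e^{-0.8\sqrt{\Omega/J}} .
\label{eq:exp}
\end{equation}
For any fixed $N>q$, eq.~(\ref{eq:main}) becomes an exact sum rule as $\Omega\to\infty$. The derivation has four steps \cite{ideas}.

(i) {\em The weight is bounded.} On $|u|=1$ we have
$|1-\nu u^2|^2=(1-\nu)^2+\nu|1-u^2|^2\ge\frac14(1+\nu)^2|1-u^2|^2$.
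Hence $|g|^N\le(1-1/2N)^{-N}\le2$ there. On $|u|=1/2$ we have $|1/g|\le1+1/(3N)$, so $|1/h|\le C$. Cauchy's estimate on this circle bounds the $q$ coefficients of $p$ by $C\Omega^{q-1}$. Therefore $|p|\le C\Omega^{q-1}$ for $1/2\le|u|\le2$, and $|W_q|\le K\Omega^{q-1}$.

(ii) {\em The weight selects one coefficient.} By construction $R=s^{q-1}+O(u)=s^{q-1}+O(1/s)$ near $s=\infty$. Also, $W_q$ is the jump of $R$ across the segment. For $j\le N$ the factor $g^N$ cancels the poles of $s^{-j}$ at $u=\pm1$. We may thus expand a contour around the segment to infinity, and find
\begin{equation}
\int_{-\Omega}^{\Omega}\frac{d\omega}{2\pi}\,W_q\,s^{-j}=\oint\frac{ds}{2\pi i}\,R\,s^{-j}=\delta_{jq}
\qquad(1\le j\le N).
\label{eq:select}
\end{equation}
The error in eq.~(\ref{eq:main}) is therefore the integral of $W_q/2\pi$ times the remainder in eq.~(\ref{eq:asym}).

(iii) {\em The weight is small where the remainder is large.} Put $\beta=1/(4N^2)$ and consider the annulus $e^{-\beta}\le|u|\le e^{\beta}$, which is invariant under $u\to-1/u$. In it, $|u|^2\le1+N^{-2}$, and so $|1-\nu u^2|\ge N^{-1}(1-N^{-1})$. Since $g/s=2u/[\Omega(1-\nu u^2)]$, we get $|g/s|^N\le5(2N/\Omega)^N$. Hence $W_q/s^N$, continued by eq.~(\ref{eq:W}), is analytic in the annulus, and
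\begin{equation}
|W_q\,s^{-N}|\le C\,\Omega^{q-1}\Big(\frac{2N}{\Omega}\Big)^N\big(|1+u^2|^{2m}+|1+u^{-2}|^{2m}\big).
\label{eq:small}
\end{equation}
In case (II), we multiply eqs.~(\ref{eq:asym}) and (\ref{eq:small}) and integrate over the band. This gives eq.~(\ref{eq:main}).

(iv) {\em Case (I) needs no relaxation.} Here $X$ is analytic for ${\rm Re}\,s>0$. We move the path to $u=e^{i\theta-x}$ with $x=\beta\cos\theta$. The new path has the same end points, stays in the annulus, and has length at most $C\Omega$ in the $s$ plane. On it, $s=\Omega\sinh(x-i\theta)$, so
\[
{\rm Re}\,s\ge\Omega\beta\cos^2\theta,\qquad |1+u^{\pm2}|\le4\cos\theta .
\]
The last factors of eqs.~(\ref{eq:asym}) and (\ref{eq:small}) therefore have a product at most
\[
C\cos^{2m}\theta\,\Big(1+\frac{J}{\Omega\beta\cos^2\theta}\Big)^m\le C\Big(1+\frac{4N^2J}{\Omega}\Big)^m\le C .
\]
This gives eq.~(\ref{eq:main}) with $\Theta=1$. If $\gamma=0$, we deform the path before letting $\eta\to+0$. The limit exists by dominated convergence, because $|X(s+\eta)|\le Ca_NJ^{-n}(1+J/{\rm Re}\,s)^m$.

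Finally, the stated choice of $N$ gives $2N^2J/\Omega\le1/e$. With $N!\le e\sqrt N(N/e)^N$, we obtain $N!\,(2NJ/\Omega)^N\le e\sqrt Ne^{-2N}$. Now $2N\ge\sqrt{2\Omega/(eJ)}-2$ and $\sqrt{2/e}>0.85$. The powers of $N$ and $\Omega/J$ can thus be absorbed, which proves eq.~(\ref{eq:exp}).

{\em Individual commutators -- }
Equation (\ref{eq:c}) mixes the time orderings, but finitely many lines separate them.

{\em Property 3.} {\em For each $l\ge0$ there are $D=n!\binom{n+l-1}{l}$ vectors $\bm\lambda^{(i)}$ of positive integers, and rational numbers $w^{(i)}_{P,\bm r}$, all independent of the system, such that}
\begin{equation}
M_P(\bm r)=\sum_{i=1}^Dw^{(i)}_{P,\bm r}\;c_{n+l}(\bm\lambda^{(i)})
\qquad\mbox{\em for all $P$ and all $|\bm r|=l$}.
\label{eq:invert}
\end{equation}

To see this, note that $\prod_k(\Lambda_k^P)^{-r_k-1}$ is the Laplace transform, at $\bm\lambda$, of the function of $\bm\tau$ that equals $\prod_kt_k^{r_k}/r_k!$ in sector $P$ and vanishes elsewhere. The sectors are disjoint, so these $D$ functions of $\bm\tau$ are linearly independent. Their transforms are then independent on the positive orthant. They are continuous and homogeneous of one degree, so they remain independent on positive integer vectors. Hence some $D$ such vectors make the rational linear system (\ref{eq:c}) invertible.

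For example, $n=2$ and $l=0$ give
\[
\langle\mathcal{B}_2\mathcal{B}_1\hat A\rangle_F=6c_2(2,1)-2c_2(1,1).
\]
By Properties 2 and 3, {\em every $M_P(\bm r)$ is a finite combination of finite-band integrals of the measured response}, up to the errors bounded above.

{\em Lattice systems -- }
We now prove eq.~(\ref{eq:A}). Consider a lattice contained in $\mathbb{Z}^d$, with a finite-dimensional space at each site. Let $\mathcal{K}=\sum_Z\mathcal{K}_Z$ be a sum of operators or superoperators supported on finite connected sets $Z$. For $\kappa>0$ put
\[
\|\mathcal{K}\|_\kappa=\sup_x\sum_{Z\ni x}e^{\kappa|Z|}\|\mathcal{K}_Z\|,
\]
using the completely bounded norm for superoperators. We assume that each $\mathcal{L}_Z$ has Lindblad form, possibly purely Hamiltonian, and that $\mathcal{L}$, $\hat A$ and $\hat B_j$ have finite norms. The operators $\hat A$ and $\hat B_j$ act on a target system of $V$ sites. The reservoirs may be infinite.

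{\em Property 4.} {\em In every stationary state, eq.~(\ref{eq:A}) holds for all $N\ge0$ with}
\begin{equation}
\gamma=0,\quad b=dn+1,\quad J=\frac{8n\|\mathcal{L}\|_\kappa}{\kappa},\quad
a_N=aN!,\quad a=CV\|\hat A\|_\kappa\prod_j\|\hat B_j\|_\kappa ,
\label{eq:lattice}
\end{equation}
{\em where $C$ depends only on $n$, $d$ and $\kappa$. If in addition $|G_P(\bm t)|\le ae^{-\gamma_0|\bm t|}$ for all $P$, then it holds with $2a$ and $4nJ$ in place of $a$ and $J$, and with $\gamma=\xi^n\gamma_0$. Here $\xi>0$ is an absolute constant.}

The proof combines a standard estimate of nested commutators \cite{ADH} with a Lieb-Robinson bound for multiple commutators, of the kind studied in ref.~\citen{BP}. We first take a finite lattice and bound the norm of the operator inside the average in eq.~(\ref{eq:G}). Constants may now depend on $d$ and $\kappa$.

(i) {\em Derivatives.} Write ${\rm ad}\,\mathcal{K}=[\mathcal{L},\mathcal{K}]$. Only terms with overlapping supports contribute, and $|Z|e^{-\zeta|Z|}\le1/(e\zeta)$. For $0<\zeta<\kappa'\le\kappa$, this gives
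\[
\|{\rm ad}\,\mathcal{K}\|_{\kappa'-\zeta}\le\frac{4}{e\zeta}\|\mathcal{L}\|_{\kappa}\|\mathcal{K}\|_{\kappa'} .
\]
Iterating $j$ times with $\zeta=\kappa/(2j)$, and using $(j/e)^j\le j!$, we obtain
\begin{equation}
\|{\rm ad}^j\mathcal{K}\|_{\kappa/2}\le j!\,(J/n)^j\|\mathcal{K}\|_\kappa .
\label{eq:ad}
\end{equation}
The same argument bounds $\|\mathcal{L}^j\hat A\|_{\kappa/2}$ by $j!\,(J/n)^j\|\hat A\|_\kappa$.

The derivative $\partial^{\bm r}$ inserts $|\bm r|$ factors $\mathcal{L}$ in eq.~(\ref{eq:G}). Move each to the right, using $\mathcal{L}\mathcal{K}={\rm ad}\,\mathcal{K}+\mathcal{K}\mathcal{L}$. It ends on $\hat A$ or on one of at most $n-1$ superoperators. We get at most $n^{|\bm r|}$ terms of the form
\[
T=\mathcal{K}_ne^{t_n\mathcal{L}}\cdots\mathcal{K}_1e^{t_1\mathcal{L}}\hat O,
\qquad \hat O=\mathcal{L}^{j_0}\hat A,\quad\mathcal{K}_k={\rm ad}^{j_k}\mathcal{B}_{P(k)},\quad\sum_{k=0}^n j_k=|\bm r| .
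\]
Since $\prod_kj_k!\le|\bm r|!$, it remains to show
\begin{equation}
\|T\|\le CV(1+J|\bm t|)^{dn+1}\|\hat O\|_{\kappa/2}\prod_k\|\mathcal{K}_k\|_{\kappa/2} .
\label{eq:T}
\end{equation}

(ii) {\em Size dependence.} We use the following form of the Lieb-Robinson bound \cite{NVZ}. There are $C,v,\mu>0$, depending only on $d$ and $\kappa$, with this property. If $\hat O'$ is supported on $Z$ and $\ell\ge0$, then $e^{t\mathcal{L}}\hat O'$ differs in norm by at most
\begin{equation}
C|Z|\,\|\hat O'\|\,e^{vJt-\mu\ell}
\label{eq:LR}
\end{equation}
from an operator of norm at most $\|\hat O'\|$ supported within distance $\ell$ of $Z$.

Expand $T$ into terms labeled by the support $Z_0$ of a term of $\hat O$ and the supports $Z_k$ of terms of $\mathcal{K}_k$. For one such term, let $\mathcal{N}$ be the product of the $n+1$ local norms, and put
\[
z=\sum_{k=0}^n|Z_k|,\qquad\Delta=\max_{k\ge1}{\rm dist}(Z_k,\,Z_0\cup\dots\cup Z_{k-1}).
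\]
The term has norm at most $\mathcal{N}$, since $e^{t\mathcal{L}}$ is a contraction.

Suppose that $\Delta\ge1$ and that the maximum is attained at $k$. Apply eq.~(\ref{eq:LR}) with $\ell=\Delta/(2n)$ after each of the first $k$ evolutions. All supports that arise have at most $z(\Delta+1)^d$ sites, and the last one is disjoint from $Z_k$. The local term of $\mathcal{K}_k$ annihilates the identity, and hence also this approximant. Only the approximation errors remain. Absorbing $(\Delta+1)^d$ in the exponential, we find for all $\Delta\ge0$ that the term has norm at most
\[
C\mathcal{N}z\,\min\{1,e^{vJ|\bm t|-\mu\Delta/(4n)}\}.
\]

At fixed $\Delta$, sum over $Z_n,Z_{n-1},\dots,Z_0$ in this order. For $k\ge1$, the set $Z_k$ must contain one of at most $(2\Delta+1)^d\sum_{l<k}|Z_l|$ sites. The set $Z_0$ must contain one of the $V$ target sites. The resulting powers of $|Z_l|$ are bounded by $Ce^{\kappa|Z_l|/2}$. Finally,
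\[
\sum_{\Delta\ge0}(2\Delta+1)^{dn}\min\{1,e^{vJ|\bm t|-\mu\Delta/(4n)}\}\le C(1+J|\bm t|)^{dn+1}.
\]
This proves eq.~(\ref{eq:T}).

The bounds are uniform in the lattice, and the finite-lattice dynamics converge in norm on every quasi-local operator \cite{NVZ}. Pointwise convergence with locally uniform bounds on all derivatives implies convergence of the derivatives. The bounds therefore pass to infinite lattices. The proof also applies to lattice fermions with Hamiltonian dynamics and even operators, for which eq.~(\ref{eq:LR}) is known \cite{NSY}.

(iii) {\em Relaxation.} Put $\varrho=1/(2nJ)$. By the bounds just proved, the Taylor series of $G_P$ at $\bm t$ converges in the polydisk of radius $\varrho$. It is bounded there by $2a(1+J|\bm t|)^b$, and it equals $G_P$ on $\bm t+[0,\varrho)^n$.

We use the two-constants theorem \cite{Ransford}. If $f$ is analytic with $|f|\le1$ in the unit disk, and $|f|\le\epsilon\le1$ on $[0,1)$, then $|f|\le\epsilon^\xi$ in the disk of radius $1/2$. Apply it to each variable in turn, starting from $\epsilon=e^{-\gamma_0|\bm t|}$. The series is then bounded by $2a(1+J|\bm t|)^be^{-\xi^n\gamma_0|\bm t|}$ in the polydisk of radius $\varrho/2$. Cauchy's estimate completes the proof.

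{\em Optimality -- }
Exact data on any interval determine an analytic function, so a lower bound must take noise into account. Let us say that a rule for estimating $c_q$ has {\em gain} $\Gamma$ if changing $X$ by at most $\delta$ at every frequency changes the estimate by at most $\Gamma\delta$. The rule need not be linear. Both eq.~(\ref{eq:ordinary}) and Property 2 have a gain of order $\Omega^q$.

Fix $\kappa$, a nonresonant line, and $q\ge n$. Consider the lattice systems above with $\|\hat A\|_\kappa,\|\hat B_j\|_\kappa\le1$ and a given $J$, which we set to $1$.

{\em Property 5.} {\em Let $K\ge1$ and $\Omega\ge1$.}
\begin{itemize}
\item[(a)] {\em Every rule with gain at most $K\Omega^q$ makes an error of at least $Ve^{-C\sqrt\Omega}$ for some system in this class.}
\item[(b)] {\em If $X/V$ is known at all frequencies to a sufficiently small accuracy $\delta$, every rule has a worst-case error in $c_q/V$ of at least $C^{-1}\delta\ln^{2q}(1/\delta)$.}
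\end{itemize}
{\em Here $C$ depends only on $n,q,\kappa,\bm\lambda$ and, in (a), $K$. The systems used relax at a rate of order $J$.}

We construct two systems with nearly equal spectra and very different $c_q$ \cite{twopoint}. Take an integer $N\ge n$, and put $L=(q+1)N$ and $I_i=\{iN+1,\dots,(i+1)N\}$. Define
\begin{equation}
y(w)=\prod_{i=1}^q\frac12\Big(1-\prod_{k\in I_i}\frac{w-k}{w+k}\Big).
\end{equation}
On the imaginary axis $|y|\le1$. At infinity $y\sim y_\infty w^{-q}$, with $y_\infty=\prod_i\sum_{k\in I_i}k\ge N^{2q}$.

The poles of $y$ are simple and lie at $w=-k$, $N<k\le L$. In a residue, the factor that contains the pole contributes at most $(2L)^N2^{N-1}/(N-1)!$. Each other factor contributes at most $1+(2L)^N/N!$. The residues are thus at most $e^{CN}$.

Write $\Lambda_k$ for $\Lambda_k^P$ with $P$ the identity. Since $q\ge n$, there is a partial fraction expansion
\begin{equation}
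y(w)\prod_{j=1}^{n-1}\Big(\frac{\Lambda_{n+1-j}}{\Lambda_1}\,w+j\Big)=\sum_{k=N+1}^{L}\frac{2\alpha_k}{w+k},
\label{eq:pf}
\end{equation}
with real $\alpha_k$ and $|\alpha_k|\le e^{CN}$.

Now take a chain of $V=L$ spins, each pumped by the Lindblad operator $\sqrt2\,|\!\uparrow\rangle\langle\downarrow\!|$. Its $J$ depends only on $n$ and $\kappa$, so the final rescaling to $J=1$ changes only constants. Let $|k\rangle$ have the first $k$ spins down and the rest up. The steady state is $|0\rangle\langle0|$, and the coherence $|k\rangle\langle0|$ decays as $e^{-kt}$. Choose
\begin{align}
\hat B_{n+1-j}&=-i|j\rangle\langle j-1|+{\rm h.c.}\qquad(1\le j<n),\nonumber\\
\hat B_1&=-i\sum_{k>N}|k\rangle\langle n-1|+{\rm h.c.},\qquad
\hat A=\sum_{k>N}\alpha_k|k\rangle\langle0|+{\rm h.c.}
\end{align}
In the Schr\"odinger picture, $\hat B_n$ is the only probe that can act first, $\hat B_{n-1}$ is the only unused one that can act next, and so on. Hence only the identity permutation contributes, with
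\[
G(\bm t)=2\sum_k\alpha_ke^{-kt_1}\prod_{j=1}^{n-1}e^{-jt_{n+1-j}} .
\]
By eq.~(\ref{eq:pf}), $X(s)=y(\Lambda_1s)$.

Regarded as single terms on the whole chain, $\hat A$ and $\hat B_j$ have $\kappa$-norms at most $e^{CN}$. After rescaling them, we obtain two admissible systems, with observables $\pm\hat A$, for any $0<\epsilon\le e^{-C_1N}$. Here $C_1$ is a constant. They satisfy
\begin{equation}
X(s)=\pm\epsilon\,y(\Lambda_1s),\qquad
\sup_\omega|X|\le\epsilon,\qquad
|c_q|\ge\epsilon\,(N^2/|\Lambda_1|)^q ,
\label{eq:pair}
\end{equation}
and their $c_q$ have opposite signs.

For (a), take $\epsilon=e^{-C_1N}$ and the least $N\ge n$ with $(N^2/|\Lambda_1|)^q\ge2K\Omega^q$. Then $N\le C\sqrt\Omega$. The two estimates differ by at most $2\epsilon K\Omega^q$, and the true values differ by at least $4\epsilon K\Omega^q$. One of the errors is therefore at least $\epsilon K\Omega^q\ge Ve^{-C\sqrt\Omega}$.

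For (b), take $\epsilon=V\delta$ and the largest $N$ with $V\delta\le e^{-C_1N}$. Then $N\ge C^{-1}\ln(1/\delta)$. The data $X=0$ are compatible with both systems, so eq.~(\ref{eq:pair}) gives the claim.

{\em Physical meanings and implications -- }
Equations (\ref{eq:exp}) and (\ref{eq:lattice}) show that, in case (I), the bandwidth
\[
\Omega=O\big(J\ln^2(1/\epsilon)\big)
\]
gives $c_q/V$ to accuracy $\epsilon$. The constant does not depend on $V$, on the state, or on the relaxation time. The force $F$ enters only through $J$, and not at all if it is imposed through the state of the reservoirs.

If $X/V$ carries noise $\delta$, the choice $\Omega=J[\ln(1/\delta)/0.8]^2$ gives a total error $O(\delta\ln^{2q}(1/\delta))$. By Property 5(b), {\em no analysis of the spectrum does better in the worst case by more than a constant factor, even with unlimited bandwidth}.

For $\bm\lambda=(1,\dots,1)$, eq.~(\ref{eq:c}) gives $c_n=\frac1{n!}\sum_PM_P(\bm0)$. This is the symmetrized sum value of ref.~\citen{S2010}. It is now obtained from a finite part of one line instead of the whole $n$-dimensional frequency space.

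The orderings must be kept apart when the probes do not commute. Take a spin with $\mathcal{L}\hat S_{x,y}=-\gamma\hat S_{x,y}$ and $\langle\hat S_z\rangle_F\ne0$. Let $\hat A=\hat B_1=\hat S_x$ and $\hat B_2=\hat S_z$. Equation (\ref{eq:G}) gives
\begin{equation}
\Xi^{(2)F}(\omega_1,\omega_2)=\frac{\langle\hat S_z\rangle_F}{(\gamma-i\omega_1-i\omega_2)(\gamma-i\omega_1)} .
\end{equation}
The integral $\iint{\rm Re}\,\Xi^{(2)F}d\omega_1d\omega_2/\pi^2$, with symmetric limits, equals $\langle\hat S_z\rangle_F$ if $\omega_2$ is integrated first. It equals $0$ if $\omega_1$ is integrated first. Moreover,
$\int{\rm Im}\,\Xi^{(2)F}d\omega_2/\pi\sim\langle\hat S_z\rangle_F/\omega_1$.
The symmetrized formulas of ref.~\citen{S2010} give $\langle\hat S_z\rangle_F/2$ for both the sum and the asymptotic coefficient. For noncommuting probes, its first sum rule thus needs a prescription for the cutoff, and its asymptotic formula for the imaginary part does not hold as written. Equations (\ref{eq:c}) and (\ref{eq:main}) have no such ambiguity.

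{\em Driven magnets and conductors -- }
Consider a driven magnet with arbitrary local interactions, and let $\hat S_{x,y,z}$ be its total spin. For $\hat A=\hat B_1=\hat S_x$ and $\hat B_2=\hat S_z$, every nonresonant line has
\[
c_2(\bm\lambda)=\frac{\langle\hat S_z\rangle_F}{\lambda_1(\lambda_1+\lambda_2)} .
\]
If the kernels decay exponentially, we may take $\bm\lambda=(2,-1)$. The weighted integral of the difference-frequency spectrum then equals half the magnetization of the NESS, although causality gives no dispersion relation on this line.

The rectification line $\bm\lambda=(1,-1)$ is resonant, and eq.~(\ref{eq:cgen}) gives
\[
c_1(1,-1)=\int_0^\infty dt\,\big\langle[\mathcal{B}_1,\mathcal{B}_2]\,e^{t\mathcal{L}}\hat A\big\rangle_F .
\]
This is the static linear response of $\hat A$ to a field coupled to $-i[\hat B_1,\hat B_2]$, an effective coupling familiar from high-frequency driving \cite{Bukov}. For $\hat B_1=\hat S_x$ and $\hat B_2=\hat S_y$, Property 2 therefore equates a finite-band integral of the rectified signal to the static susceptibility of the NESS to a field along $z$, up to the error (\ref{eq:exp}).

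For a tight-binding conductor, let $\hat A$ be the current and let each $\hat B_j$ be the polarization. Then $M_P(\bm0)$ is independent of $P$, and it is the nonlinear $f$-sum value of ref.~\citen{WO}, up to normalization. The line of $n$-th harmonic generation already determines it. Here $\|\hat B_j\|_\kappa$ grows with the length of the sample, which enters the required bandwidth only through its logarithm.

{\em Concluding remarks -- }
The sum rules of a NESS can be tested at every order, for every moment and time ordering, within a finite band and with a proven error.

Three limitations remain. First, we have proved eq.~(\ref{eq:A}) only for lattice systems. For particles in a continuum it is an assumption, and singular interactions may restrict $N$. Equation (\ref{eq:main}) then gives a power law. Second, we do not claim that the constant $0.8$ is optimal. Third, the systems in Property 5 use many-body observables and probes with exponentially small coefficients. Whether strictly few-body systems allow faster convergence is left open.

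\end{document}
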